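# Doubling Subsets of Hilbert Space on which Lipschitz Functions Miss Jumps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given finitely many pairs of points in $\mathbb R^m$, one real-valued 1-Lipschitz function recovers a fixed fraction of the sum of their distances. Stolyarov and Tyulenev describe this by saying that Lipschitz functions *catch jumps*. They showed that the property holds in ultrametric spaces, and fails in Hilbert space and in some doubling spaces. They asked whether it holds for every *doubling subset of Hilbert space*.

We answer this question negatively. Every infinite-dimensional Banach space contains a compact doubling set of Assouad dimension 2 on which Lipschitz functions do not catch jumps. This strengthens the recent negative solution of the Lang–Plaut problem: dimension reduction for doubling sets fails even if only one weighted average of distances, known in advance, has to be preserved.

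We also bound the speed of this failure. On $n$-point subsets of Hilbert space with bounded doubling constant, the fraction caught is always at least of order $(\log\log n)^{-1/2}$. It can be as small as $(\log\log\log n)^{-1/2+o(1)}$.

**Contents.** 1 Introduction · 2 Catching Jumps in Hilbert Space · 3 Analysis of the Tree of Tori · 4 Random Functions on Finite Doubling Sets · 5 Concluding Comments

## 1 Introduction

Every single distance in a metric space $X$ is witnessed by a 1-Lipschitz function $f:X\to\mathbb R$. When one function has to serve many pairs simultaneously, the guaranteed fraction is

$$
\operatorname{catch}(X):=\inf\ \sup_{f}\ \frac{\sum_i w_i\,|f(x_i)-f(y_i)|}{\sum_i w_i\operatorname{dist}(x_i,y_i)}. \tag{1}
$$

The infimum ranges over finite families of pairs $x_i\ne y_i$ with weights $w_i>0$, and the supremum over all 1-Lipschitz $f$. By continuity and homogeneity, integer weights suffice. One may therefore also use unweighted lists with repetitions. We say that *Lipschitz functions catch jumps* on $X$ if $\operatorname{catch}(X)>0$.

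**Example 1.**

a) Euclidean space has $\operatorname{catch}(\mathbb R^m)\ge1/\sqrt{2m}$; see Observation 5. Correspondingly, a possibly discontinuous map $g:[0,1]\to\mathbb R^m$ has bounded variation as soon as $f\circ g$ does for every Lipschitz $f$.

b) Lipschitz functions catch jumps on every ultrametric space, however large its covering numbers [ST26].

c) They do not catch jumps on $\ell_2$ [ST26]. Every $n$-point subset $X\subseteq\ell_2$ has $\operatorname{catch}(X)\ge c/\sqrt{\log n}$, and this is essentially tight [MR01].

d) They do not catch jumps on certain Laakso-type spaces [ST26]. These are doubling, but do not embed bi-Lipschitzly into Hilbert space; cf. [Laa02, LP01].

e) The reciprocal of (1) is the Lipschitz 1-summing norm of the identity of $X$ [FJ09]. For finite $X$ it is also the least distortion of $X$ into a dominated $\ell_1$ metric [MR01].

The failure in (c) comes from large covering numbers, and the failure in (d) from non-Euclidean geometry. The following question asks what happens when both causes are excluded.

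**Question 2** [ST26]. Do Lipschitz functions catch jumps on every doubling subset of Hilbert space?

### 1.1 Previous/Related Work and Overview

Assouad [Ass83] proved that every snowflake of a doubling space embeds bi-Lipschitzly into some $\mathbb R^m$. Lang and Plaut [LP01], and Gupta, Krauthgamer and Lee [GKL03], asked whether doubling subsets of Hilbert space embed without snowflaking. By Example 1a), that would have answered Question 2 positively. The analogue for $L_p$ with $p>2$ was refuted in [LN14, BGN15]. The Hilbert space problem itself was recently answered negatively in [OAI26], which is the closest earlier work.

Non-embeddability does not settle Question 2, as Example 1b) shows. The difference lies in the order of quantifiers. Against an embedding, it suffices to exhibit one contracted pair, chosen after the map is known. Against (1), the pairs must be fixed first, and every function must then contract almost all of them.

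| | bi-Lipschitz embedding | catching jumps |
|---|---|---|
| to be preserved | every distance | one weighted average |
| a refutation chooses pairs | after the map | before the map |
| ultrametric spaces | may fail | always holds |
| doubling subsets of $\ell_2$ | may fail [OAI26] | may fail (Theorem 6) |

*Table 1. Two ways for a metric space to resemble $\mathbb R^m$.*

We borrow two ideas from [OAI26]. The first is to label two transversal families of lines by displacement vectors, so that any two labels meet somewhere while only few meet at any one place. The second is to use very unequal scales in the two directions. Charging non-affinity to a bounded quadratic energy is the classical argument for Laakso-type spaces, and adding fast oscillations to a surface goes back to Nash [Nas54].

Our main addition is a random walk on a tree of surfaces, whose transition probabilities are tuned to the slopes of the oscillations. Independently of the function, it finds a place where the energies in *both* directions are nearly stationary.

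Subsection 1.2 collects the tools. Section 2 states the results and gives the construction, which Section 3 analyses. Section 4 proves the complementary positive bound.

### 1.2 Recap of Doubling Spaces and Lipschitz Functions

**Definition 3.**

a) A metric space is *$\lambda$-doubling* if, for every $R>0$, each subset of diameter at most $R$ is covered by $\lambda$ sets of diameter at most $R/2$.

b) Its *Assouad dimension* is the infimum of those $s$ for which there is a $C$ with the following property. For all $R>0$ and $K\ge1$, each subset of diameter at most $R$ is covered by at most $CK^s$ sets of diameter at most $R/K$.

**Fact 4.**

a) (McShane [McS34].) A real-valued 1-Lipschitz function on a subset of a pseudometric space has a 1-Lipschitz extension to the whole space.

b) (Dvoretzky [Dvo61].) Every finite-dimensional Euclidean space embeds linearly, with distortion at most 2, into every infinite-dimensional Banach space.

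c) (Poincaré inequality, immediate from Parseval's identity.) An $\ell$-Lipschitz function on $(\mathbb R/\mathbb Z)^d$ has variance at most $(\ell/2\pi)^2$.

d) (Dudley's bound and Gaussian concentration [BLM13]; used in this way in [IN07].) Let $X$ be a finite $\lambda$-doubling subset of a Euclidean space, with $\lambda\ge2$. Let $g$ be a standard Gaussian linear functional. For an absolute constant $C_0$, every $x\in X$ and all $R,t>0$,

$$
\Pr\Big[\max_{z\in X,\ \|z-x\|\le R}|g(z-x)|>(C_0\sqrt{\ln\lambda}+t)R\Big]\le e^{-t^2/2}.
$$

**Observation 5.**

a) If $X$ embeds into $Y$ with distortion $D$, then $\operatorname{catch}(Y)\le D\cdot\operatorname{catch}(X)$.

b) Suppose every finite subset of $X$ carries a random 1-Lipschitz $f$ with $\mathbb E|f(x)-f(y)|\ge c\operatorname{dist}(x,y)$ for all its pairs. Then $\operatorname{catch}(X)\ge c$.

c) With the sum metric, $\operatorname{catch}(X\times Y)\ge\frac12\min\{\operatorname{catch}(X),\operatorname{catch}(Y)\}$.

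d) We have $\operatorname{catch}(\mathbb R^m)\ge1/\sqrt{2m}$, and $\operatorname{catch}(\mathcal U)\ge1/16$ for ultrametric $\mathcal U$.

*Proof.* For (a), push pairs forward and pull functions back. For (b), average and use Fact 4a). For (c), one of the two factors carries half of the weighted distance.

For (d), a uniformly random unit vector $\theta\in\mathbb R^m$ satisfies

$$
\mathbb E|\langle\theta,v\rangle|\ge\|v\|/\sqrt{2m}. \tag{2}
$$

In a finite ultrametric space, assign an independent fair bit to each $j\in\mathbb Z$ and each closed ball of radius $4^j$. Let $f(x)$ be the sum, over all $j$ with $4^j$ at most the diameter, of $4^j$ times the bit of the ball containing $x$. Suppose $4^j<\operatorname{dist}(x,y)\le4^{j+1}$. Then $|f(x)-f(y)|\le\frac43 4^j$ always, and $|f(x)-f(y)|\ge\frac23 4^j$ with probability at least $\frac12$. Apply (b) to $\frac34f$. ∎

## 2 Catching Jumps in Hilbert Space

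Our main result answers Question 2, both in the form (1) and in terms of bounded variation.

**Theorem 6.** There is an absolute constant $\lambda_0$ such that every infinite-dimensional real Banach space contains a compact set $Z$ with the following properties.

a) $Z$ is $\lambda_0$-doubling and has Assouad dimension 2.

b) $\operatorname{catch}(Z)=0$.

c) Some map $g:[0,1]\to Z$ has infinite variation, although $f\circ g$ has finite variation for every Lipschitz $f:Z\to\mathbb R$.

On finite subsets of Hilbert space, doubling nevertheless improves the bound of Example 1c) exponentially.

**Theorem 7.** There are absolute constants $c,C>0$ such that:

a) For every sufficiently large $n$, some $2^{15}$-doubling set $X\subseteq\ell_2$ with at most $n$ points has
$$
\operatorname{catch}(X)\le C\sqrt{\frac{\log\log\log\log n}{\log\log\log n}}.
$$

b) Every $\lambda$-doubling set $X\subseteq\ell_2$ with $n\ge3$ points, where $\lambda\ge2$, has
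$$
\operatorname{catch}(X)\ge\frac{c}{\sqrt{\ln\lambda+\ln\ln n}}.
$$

**Corollary 8.** Let $Z$ be as in Theorem 6.

a) For every $m$ and $\varepsilon>0$ there is a finite list of pairs $x_i\ne y_i$ in $Z$ such that every 1-Lipschitz $F:Z\to\mathbb R^m$ satisfies
$$\sum\nolimits_i\|F(x_i)-F(y_i)\|\le\varepsilon\sum\nolimits_i\|x_i-y_i\|.$$

b) $Z$ does not embed bi-Lipschitzly into $\mathbb R^m\times\mathcal U$ for any $m$ and any ultrametric space $\mathcal U$.

c) For no $1\le p<\infty$ is the identity of $Z$ Lipschitz $p$-summing. That is, the infimum (1) remains zero when all differences and distances are raised to the power $p$.

Subsection 2.2 derives Theorem 6, Theorem 7a) and Corollary 8 from the following construction.

### 2.1 Constructing a Tree of Tori

Fix an integer $d\ge2$ and abbreviate

$$
N:=d^d,\qquad T:=N^6,\qquad B:=T^T,\qquad L:=BT,\qquad Q:=4^L,
$$

$$
r_j:=Q^{-2j-1}\quad(j\ge0),\qquad\qquad \sigma_k:=T^{(k-T)/2}\quad(0\le k<T).
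$$

Write $\mathbb T=\mathbb R/\mathbb Z$ and $e(s)=\exp(2\pi\mathrm i s)$. We regard $\mathbb C^d$ as a real Hilbert space. The curve

$$
\gamma:\mathbb T\to\mathbb C^d,\qquad \gamma(s):=d^{-1/2}\big(e(s),e(ds),\dots,e(d^{d-1}s)\big)
$$

has norm 1, mean 0, and constant speed $\Lambda=2\pi\big(\frac1d\sum_{l<d}d^{2l}\big)^{1/2}$. Direct calculation gives

$$
2\pi\le\Lambda\le2\pi N/d,\qquad \|\gamma''\|\le\sqrt d\,\Lambda^2,\qquad 8\pi\Lambda^2/\sigma_0\le L. \tag{3}
$$

The last estimate uses $N\ge4$, which gives $8\pi^3N^2\le T$.

We index the tori by words over $\{\mathsf H,\mathsf V\}$. A *block* is a word $\mathsf V^k\mathsf H$ with $0\le k<T$. An *inner word* is a word $u=w\mathsf V^k$, where $w$ is a concatenation of fewer than $B$ blocks and $0\le k<T$. For such $u$ put $\sigma_u:=\sigma_k$.

Let $\mathcal W$ consist of all inner words $u$ and their *children* $u\mathsf H,u\mathsf V$. Words in $\mathcal W$ have length at most $L$, and their proper prefixes are inner.

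**Definition 9.** For each inner word $u$ take a copy $E_u$ of $\mathbb C^d$, containing a copy $\gamma_u$ of $\gamma$. We recursively define smooth maps

$$
\Gamma_u:\mathbb T^2\to\mathbb C^2\oplus\bigoplus\nolimits_v E_v\qquad(u\in\mathcal W)
$$

whose partial derivatives $\partial_x\Gamma_u$ and $\partial_y\Gamma_u$ are orthogonal and have constant lengths $a_u$ and $b_u$.

a) The empty word has $\Gamma_\emptyset(x,y):=(e(x),e(y))/(2\pi)$. Thus $a_\emptyset=b_\emptyset=1$.

b) For an inner word $u$ of length $j$, let
$$
p_u:=\Big\lfloor\frac{\sigma_ua_u}{\Lambda r_j}\Big\rfloor,\qquad q_u:=\Big\lfloor\frac{b_u}{\Lambda r_j}\Big\rfloor,
$$
$$
\Gamma_{u\mathsf V}(x,y):=\Gamma_u(x,y)+r_j\gamma_u(p_ux),\qquad
\Gamma_{u\mathsf H}(x,y):=\Gamma_u(x,y)+r_j\gamma_u(q_uy).
$$

c) Put $Z_d:=\bigcup_{u\in\mathcal W}\Gamma_u(\mathbb T^2)$.

Each added term lies in a new orthogonal summand and depends on one variable only. Hence the partial derivatives stay orthogonal and of constant length, and these lengths never decrease. By (3), the numbers being rounded in (b) are at least 1. Therefore

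$$
\tfrac12\sigma_ua_u\le\Lambda r_jp_u\le\sigma_ua_u,\qquad \tfrac12b_u\le\Lambda r_jq_u\le b_u, \tag{4}
$$

$$
a_{u\mathsf H}=a_u,\qquad b_{u\mathsf H}^2\le2b_u^2,\qquad a_{u\mathsf V}^2\le(1+\sigma_u^2)a_u^2,\qquad b_{u\mathsf V}=b_u. \tag{5}
$$

In particular, $1\le a_u,b_u\le2^{L/2}$ for all $u\in\mathcal W$.

**Proposition 10.**

a) For every integer $2\le K\le d$, each subset of $Z_d$ of diameter at most $R$ is covered by $2^{13}K^2$ sets of diameter at most $R/K$. In particular, $Z_d$ is $2^{15}$-doubling.

b) Some subset $Z_d'\subseteq Z_d$ with $2^{O(L^2)}$ points has $\operatorname{catch}(Z'_d)\le700/\sqrt d$.

The proof occupies Section 3. Informally, the pairs in (b) are $\Gamma_{u\mathsf V}(x,y)$ and $\Gamma_{u\mathsf H}(x,y)$. To separate them, a function must either oscillate horizontally on the $\mathsf H$-child or oscillate vertically on the $\mathsf V$-child. Each option increases a bounded energy.

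The difficulty is that passing to either child may decrease the energy in the *other* direction. The slopes $\sigma_k$ grow along each run of $\mathsf V$s so that these losses can be controlled.

### 2.2 Deferred Proofs from Section 2

*Proof of Theorem 7a).* Since $L=T^{T+1}$ and $T=d^{6d}$, the triple logarithm of the size bound in Proposition 10b) is $O(d\log d)$. Take $X=Z_d'$ for the largest $d$ for which this size bound is at most $n$. ∎

*Proof of Theorem 6.* Fix a unit vector $v$ in the Banach space. Use Fact 4b), Observation 5a) and Proposition 10b) to choose, for every $i\ge1$:

- a copy $Z^i$ of some $Z_{d_i}$, of distortion at most 2;
- a list of $n_i$ pairs in $Z^i$, on which every 1-Lipschitz function recovers at most the fraction $2^{-i}$ of the total distance.

Rescale and translate so that $4^{-i}v\in Z^i$ and $\operatorname{diam}Z^i\le4^{-i-1}/n_i$. Then $Z:=\{0\}\cup\bigcup_iZ^i$ is compact and satisfies (b).

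a) The sets $Z^i$ are doubling with a common absolute constant. Given $s>2$, choose an integer $K_0\ge2$ with $2^{13}K_0^2\le K_0^s$. For $d_i\ge K_0$, iterating Proposition 10a) gives the estimate of Definition 3b) for $Z^i$, with exponent $s$ and a constant depending only on $s$. Each of the finitely many $Z_d$ with $d<K_0$ is a finite union of smoothly embedded tori. So the same estimate holds uniformly for all $i$.

Now let $S\subseteq Z$ have diameter at most $R$, and let $K\ge1$. The distance from $Z^i$ to the rest of $Z$ exceeds $4^{-i-1}$. Hence, if $S$ meets some $Z^i$ with $4^{-i}\ge4R$, then $S\subseteq Z^i$.

All $Z^i$ with $4^{-i}\le R/(3K)$, together with $0$, form a set of diameter at most $R/K$. Only $O(1+\log K)$ indices remain, and we cover each $S\cap Z^i$ separately. This gives an absolute doubling constant and Assouad dimension at most 2. Equality holds because $Z$ contains a bi-Lipschitz copy of a square.

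c) Let $\ell_i\le1$ be the total distance of the $i$-th list, and put $m_i:=\lceil1/\ell_i\rceil$. Then $1\le m_i\ell_i\le2$. For $i=1,2,\dots$, visit the pairs of the $i$-th list in turn, moving back and forth $m_i$ times within each pair. This produces a sequence $z_0,z_1,\ldots$ converging to $0$.

Set $g:=z_l$ on $[1-2^{-l},1-2^{-l-1})$, and $g(1):=0$. The variation of $g$ is at least $\sum_i2m_i\ell_i=\infty$. For 1-Lipschitz $f$, the variation of $f\circ g$ is at most

$$
\sum\nolimits_i\big(2m_i\ell_i2^{-i}+n_i\operatorname{diam}Z^i+2\cdot4^{-i}\big)<\infty.
$$

The three terms account for moves within pairs, between pairs, and between lists. ∎

*Proof of Corollary 8.* For (a), apply Theorem 6b) to the functions $\langle\theta,F\rangle$ and average using (2). Item (b) follows from Observation 5a,c,d).

For (c), replace each weight $w_i$ by $w_i\|x_i-y_i\|^{1-p}$. The denominator is then unchanged, and the numerator does not increase because $|f(x_i)-f(y_i)|\le\|x_i-y_i\|$. ∎

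## 3 Analysis of the Tree of Tori

### 3.1 Covering Numbers

Let $\varrho_u$ be the flat metric on $\mathbb T^2$ with side lengths $a_u$ and $b_u$. Then $\Gamma_u$ preserves lengths of curves, so it is 1-Lipschitz for $\varrho_u$. For a child $w$ of $u$, (5) and orthogonality give

$$
\varrho_w\le\sqrt2\,\varrho_u,\qquad \|\Gamma_u(z)-\Gamma_u(z')\|\le\|\Gamma_w(z)-\Gamma_w(z')\|. \tag{6}
$$

**Lemma 11.** If $\|\Gamma_u(z)-\Gamma_u(z')\|\le Q^{-2|u|}$, then $\varrho_u(z,z')\le2\|\Gamma_u(z)-\Gamma_u(z')\|$. For the empty word, the conclusion holds for all $z,z'$.

*Proof.* For the empty word, compare chords and arcs of a circle.

Let $w$ be a child of a word of length $j$, and suppose $\|\Gamma_w(z)-\Gamma_w(z')\|\le Q^{-2j-2}=r_j/Q$. By induction and (6), $\ell:=\varrho_w(z,z')\le3r_j/Q$. Traverse a shortest $\varrho_w$-segment from $z$ to $z'$ at unit speed, and consider its image under $\Gamma_w$.

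Let $v$ be a proper prefix of $w$, of length $i$. By (4), the argument of $\gamma_v$ moves at speed at most $1/(\Lambda r_i)$. By (3), the $E_v$-component of the acceleration therefore has norm at most $\sqrt d/r_i$. The $\mathbb C^2$-component has norm at most $2\pi$.

So the curvature is at most $\kappa:=2\sqrt d/r_j$, and $\kappa\ell\le6\sqrt d/Q\le1$. The chord thus has length at least $\ell-\kappa\ell^2/2\ge\ell/2$. ∎

*Proof of Proposition 10a).* Let $S\subseteq Z_d$ have diameter at most $R$. Let $j\ge0$ be minimal with $r_j\le R/(8K)$.

Write each point of $S$ as $\Gamma_w(z)$, and truncate $w$ to its first $j$ letters if it is longer. This moves the point by at most $2r_j\le R/(4K)$. The resulting set $S'$ has diameter at most $2R$. It suffices to cover $S'$ by sets of diameter at most $R/(2K)$.

If $j=0$, only the empty word occurs in $S'$. Otherwise, minimality of $j$ gives

$$
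2R<16Kr_{j-1}\le Q^{-2(j-1)}. \tag{7}
$$

In particular, $2R<r_i$ for all $i\le j-2$. The $E_v$-component of $\Gamma_w(z)$ has norm $r_{|v|}$ if $v$ is a proper prefix of $w$, and vanishes otherwise. Hence all words occurring in $S'$ have the same proper prefixes of length at most $j-2$.

If there is no such prefix, all these words have length at most 1. Otherwise they extend the longest such prefix by one or two letters. In every case at most six words occur.

Fix one of them, say $w$. The parameters $z$ occurring with $w$ form a set of $\varrho_w$-diameter at most $6R$. For empty $w$ this is Lemma 11. For other $w$, apply that lemma to the parent, using (6) and (7).

Such a set lies in the image of a planar square of side $12R$. Cut that square into $(36K)^2$ squares of side $R/(3K)$. Their images under $\Gamma_w$ have diameter less than $R/(2K)$. Finally, $6\cdot36^2\le2^{13}$. ∎

### 3.2 Almost Additive Functions on One Cell

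For continuous $D:[0,1]^2\to\mathbb R$, put

$$
\delta(D):=\mathbb E\,\big|D(s,t)-D(s,t')-D(s',t)+D(s',t')\big|,
$$

where $s,t,s',t'$ are independent and uniform. This measures how far $D$ is from a function of $s$ plus a function of $t$.

**Lemma 12.** Let $v_i:=\gamma(i/N)$ for $0\le i<N$.

a) If $\varphi:\mathbb C^d\to\mathbb R$ is 1-Lipschitz, then for independent uniform indices $i,j$,
$$\mathbb E|\varphi(v_i)-\varphi(v_j)|\le\sqrt{2/d}+4\pi/d.$$

b) If $|D(s,t)|\le\|\gamma(s)-\gamma(t)\|$ for all $s,t$, then
$$\mathbb E|D(s,t)|\le37/\sqrt d+4N^2\delta(D).$$

*Proof.* a) The $d$ digits of $i/N$ in base $d$ are independent and uniform. For $0\le l<d$, the $(l+1)$-st digit determines which of the $d$ equal half-open subintervals of $[0,1)$ contains $d^li/N \bmod 1$. Choose $\omega_l$ uniformly in that subinterval, independently for different $l$.

Then $\omega$ is uniform on $\mathbb T^d$, and $W:=d^{-1/2}(e(\omega_l))_l$ is within $2\pi/d$ of $v_i$. As a function of $\omega$, the value $\varphi(W)$ is $(2\pi/\sqrt d)$-Lipschitz. By Fact 4c) its variance is at most $1/d$. The claim follows by comparing two independent copies.

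b) Fix $s',t'$ for which the mean over $s,t$ in the definition of $\delta(D)$ is at most $\delta(D)$. Put $\alpha(s):=D(s,t')$ and $\beta(t):=D(s',t')-D(s',t)$.

For each $i$, choose $s_i$ and $t_i$ independently and uniformly in $[i/N,(i+1)/N)$. The random variable

$$
\zeta:=\sum\nolimits_{i,j}\big|D(s_i,t_j)-\alpha(s_i)+\beta(t_j)\big|
$$

has expectation at most $N^2\delta(D)$. By (3), both $\gamma(s_i)$ and $\gamma(t_i)$ are within $2\pi/d$ of $v_i$. With $\xi:=\zeta+4\pi/d$, it follows that

$$
|\alpha(s_i)-\beta(t_j)|\le\|v_i-v_j\|+\xi\qquad\text{for all }i,j.
$$

The 1-Lipschitz function $\varphi(z):=\min_j\big(\beta(t_j)+\|z-v_j\|\big)$ therefore satisfies

$$
\beta(t_i)-2\xi\le\alpha(s_i)-\xi\le\varphi(v_i)\le\beta(t_i)\le\alpha(s_i)+\xi.
$$

Hence $|D(s_i,t_j)|\le|\varphi(v_i)-\varphi(v_j)|+3\xi+\zeta$. Average over $i,j$ using (a), and then over the chosen points. This gives

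$$
\mathbb E|D|\le\sqrt{2/d}+16\pi/d+4N^2\delta(D).
$$

The first two terms add up to at most $37/\sqrt d$, since $d\ge2$. ∎

### 3.3 Horizontal and Vertical Energy

Fix a 1-Lipschitz $f:Z_d\to\mathbb R$ and put $f_u:=f\circ\Gamma_u$. Almost everywhere, $|\partial_xf_u|\le a_u$ and $|\partial_yf_u|\le b_u$.

Let $\Pi_j$ be the orthogonal projection in $L^2(\mathbb T^2)$ onto the frequencies $(n_1,n_2)$ with $\max\{|n_1|,|n_2|\}\le Q^{2j}$. For a word $u$ of length $j$, define the *energies*

$$
X_u:=\frac{\|\Pi_j\partial_xf_u\|_2^2}{a_u^2}\in[0,1],\qquad
Y_u:=\frac{\|\Pi_j\partial_yf_u\|_2^2}{b_u^2}\in[0,1].
$$

If $u$ is inner, define also the *gains*

$$
G_u:=\frac{\|(\Pi_{j+1}-\Pi_j)\partial_xf_{u\mathsf H}\|_2^2}{a_u^2},\qquad
G'_u:=\frac{\|(\Pi_{j+1}-\Pi_j)\partial_yf_{u\mathsf V}\|_2^2}{b_u^2}.
$$

**Lemma 13.** Let $u$ be an inner word of length $j$, and put $\eta:=4\pi/Q$.

a) The energies of the children satisfy
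$$
X_{u\mathsf H}\ge X_u+G_u-\eta,\qquad X_{u\mathsf V}\ge X_u-\sigma_u^2-\eta,\qquad Y_{u\mathsf V}\ge Y_u+G'_u-\eta.
$$

b) The gains control the separation of the children:
$$
\frac{\|f_{u\mathsf V}-f_{u\mathsf H}\|_1}{r_j}\le\frac{37}{\sqrt d}+4N^2\Big(8\Lambda\big(\sqrt{G_u}/\sigma_u+\sqrt{G'_u}\big)+2^{2-L}\Big).
$$

*Proof.* a) Each child $w$ has $\|f_w-f_u\|_\infty\le r_j$. Hence

$$
\|\Pi_j\partial_x(f_w-f_u)\|_2\le2\pi Q^{2j}r_j=2\pi/Q.
$$

Since $a_u\ge1$ and $X_u\le1$, this implies $\|\Pi_j\partial_xf_w\|_2^2/a_u^2\ge X_u-\eta$. The same argument applies to $\partial_y$.

The first and third claims now follow from Pythagoras' theorem and the equalities in (5). The second follows from $a_u^2/a_{u\mathsf V}^2\ge1-\sigma_u^2$.

b) Drop the indices from $r_j,p_u,q_u,\sigma_u$. For $|s|,|t|\le1$, consider the mixed difference

$$
\Delta_{s,t}F(x,y):=F\big(x+\tfrac sp,y+\tfrac tq\big)-F\big(x+\tfrac sp,y\big)-F\big(x,y+\tfrac tq\big)+F(x,y).
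$$

Its Fourier multiplier has modulus at most

$$
\min\{2,\,2\pi|n_1|/p\}\cdot\min\{2,\,2\pi|n_2|/q\}.
$$

By (4), $1/p\le a_u/p\le2\Lambda r/\sigma$ and $1/q\le b_u/q\le2\Lambda r$. Splitting $F:=f_{u\mathsf H}$ into three frequency ranges, we obtain

$$
\begin{aligned}
\|\Delta_{s,t}\Pi_jF\|_2&\le\frac{a_u}{p}\cdot\frac{2\pi Q^{2j}}{q}\le r\,\frac{8\pi\Lambda^2}{\sigma Q}\le r\,\frac LQ,\\[2pt]
\|\Delta_{s,t}(\Pi_{j+1}-\Pi_j)F\|_2&\le\frac{2a_u\sqrt{G_u}}{p}\le r\,\frac{4\Lambda\sqrt{G_u}}{\sigma},\\[2pt]
\|\Delta_{s,t}(F-\Pi_{j+1}F)\|_2&\le\frac{4\|\nabla F\|_2}{2\pi Q^{2j+2}}\le r\,\frac{2^{L/2}}{Q}.
\end{aligned}
$$

For $F:=f_{u\mathsf V}$, exchange the roles of $x$ and $y$. The final bounds in the first and third lines are unchanged, and the middle one becomes $4\Lambda r\sqrt{G'_u}$. Since $(L+2^{L/2})/Q\le2^{-L}$,

$$
\|\Delta_{s,t}(f_{u\mathsf V}-f_{u\mathsf H})\|_2/r\le4\Lambda\big(\sqrt{G_u}/\sigma+\sqrt{G'_u}\big)+2^{1-L}=:M. \tag{8}
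$$

Divide $\mathbb T^2$ into $p\times q$ equal cells. On cell $(i,l)$, put

$$
D_{i,l}(s,t):=\frac1r\,(f_{u\mathsf V}-f_{u\mathsf H})\Big(\frac{i+s}{p},\frac{l+t}{q}\Big).
$$

Definition 9b) and the Lipschitz property give $|D_{i,l}(s,t)|\le\|\gamma(s)-\gamma(t)\|$.

For a uniform cell and uniform $s,t$, the displayed point is uniform on $\mathbb T^2$. Given that point, the increment $(s'-s,t'-t)$ has density at most 1 on $[-1,1]^2$. By Cauchy–Schwarz and (8), the average of $\delta(D_{i,l})$ over all cells is at most $\sqrt{4M^2}=2M$. Now apply Lemma 12b) on each cell and average. ∎

### 3.4 A Random Word with Small Gains in Both Directions

Consider the following random walk, started at the empty word. At an inner word ending in exactly $k<T-1$ letters $\mathsf V$, append $\mathsf V$ with probability $1/T$, and $\mathsf H$ otherwise. If $k=T-1$, append $\mathsf H$. Stop after $B$ blocks, and let $w_\nu$ be the word formed by the first $\nu$ blocks.

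Independently of the walk and of each other, choose $\nu\in\{0,\dots,B-1\}$ and $k\in\{0,\dots,T-1\}$ uniformly. Put

$$
U:=w_\nu\mathsf V^k.
$$

The walk rarely makes long runs of $\mathsf V$s, whereas $U$ usually ends in one. The law of $U$ does not depend on $f$.

**Lemma 14.** For every 1-Lipschitz $f:Z_d\to\mathbb R$:

a) $\mathbb E\,G'_U\le2/T$.

b) $\mathbb E\,[G_U/\sigma_U^2]\le6/T$.

*Proof.* a) Fix $w=w_\nu$. Telescoping the third inequality of Lemma 13a) along $w,w\mathsf V,\dots,w\mathsf V^T$ gives

$$
\sum\nolimits_{k<T}G'_{w\mathsf V^k}\le1+T\eta\le2.
$$

b) Given $w_\nu=w$, the walk visits $w\mathsf V^k$ with probability $T^{-k}$. From there it appends $\mathsf H$ with probability at least $\frac12$, and $\mathsf V$ with probability at most $1/T$. The first two inequalities of Lemma 13a) yield

$$
\begin{aligned}
\mathbb E\big[X_{w_{\nu+1}}-X_{w_\nu}\,\big|\,w_\nu=w\big]
&\ge\sum_{k<T}T^{-k}\Big(\frac{G_{w\mathsf V^k}}{2}-\frac{\sigma_k^2}{T}\Big)-T\eta\\
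&=\frac1B\sum_{k<T}\Big(\frac{G_{w\mathsf V^k}}{2\sigma_k^2}-\frac1T\Big)-T\eta .
\end{aligned}
$$

The equality uses $T^{-k}\sigma_k^2=1/B$, which is the reason for our choice of slopes. Take expectations and sum over $\nu<B$. The left side telescopes to at most 1, so

$$
1\ge\frac T2\,\mathbb E\,[G_U/\sigma_U^2]-1-L\eta.
$$

Finally, $L\eta\le1$. ∎

*Proof of Proposition 10b).* Let $z\in\mathbb T^2$ be uniform and independent of $U$. Put

$$
P:=\Gamma_{U\mathsf V}(z),\qquad P':=\Gamma_{U\mathsf H}(z),\qquad r:=r_{|U|}.
$$

Since $\gamma$ has norm 1 and mean 0,

$$
\mathbb E\,\frac{\|P-P'\|}{r}=\mathbb E\|\gamma(s)-\gamma(t)\|\ge\tfrac12\,\mathbb E\|\gamma(s)-\gamma(t)\|^2=1. \tag{9}
$$

For every 1-Lipschitz $f$, Lemmas 13b) and 14 together with Jensen's inequality give

$$
\mathbb E\,\frac{|f(P)-f(P')|}{r}
\le\frac{37}{\sqrt d}+4N^2\Big(\frac{8\Lambda(\sqrt6+\sqrt2)}{N^3}+2^{2-L}\Big)
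\le\frac{37}{\sqrt d}+\frac{128\Lambda}{N}
\le\frac{610}{\sqrt d}. \tag{10}
$$

It remains to discretize. There are at most $2^{L+1}$ tori, each with side lengths at most $2^{L/2}$. Taking a grid on each gives a set $Z_d'$ of $2^{O(L^2)}$ points such that every point of $Z_d$ is within $r_L$ of $Z_d'$.

Round $P$ and $P'$ to nearest points of $Z_d'$. Give each outcome of $U$ and the rounded pair its probability, divided by $r$, as weight. Discard pairs of equal points, which contribute to neither sum in (1).

Every 1-Lipschitz function on $Z_d'$ extends to $Z_d$ by Fact 4a). Since $r_L\le Q^{-2}r$, rounding changes the left sides of (9) and (10) by at most $2Q^{-2}$. The quotient in (1) is therefore at most $700/\sqrt d$. ∎

## 4 Random Functions on Finite Doubling Sets

We now prove Theorem 7b). Within a range of $O(\log n)$ dyadic scales, a Gaussian functional is well behaved around most points. Different ranges are decoupled by the standard device of contracting very short distances.

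*Proof of Theorem 7b).* We may assume $\lambda\le n$, and we work in the span of $X$. Put $m:=n^A$ and

$$
K:=2C_0\sqrt{\ln\lambda}+2\sqrt{2\ln\big(10\lceil3\log_2m\rceil\big)}.
$$

For a sufficiently large absolute constant $A$, we have $m\ge\max\{20,2n,32K\}$. Moreover, $K=O(\sqrt{\ln\lambda+\ln\ln n})$.

For each $j\in\mathbb Z$ we construct a random 1-Lipschitz function $f_j:X\to[0,m^{j+2}]$ such that:

i) If $\|x-y\|\le m^{j-2}$, then $f_j(x)=f_j(y)$.

ii) If $m^j\le\|x-y\|<m^{j+1}$, then $|f_j(x)-f_j(y)|\ge\|x-y\|/(16K)$ with probability at least $0.3$.

*Construction.* Let $\mathcal N\subseteq X$ be maximal with pairwise distances exceeding $m^{j-1}$. Let $g$ be a standard Gaussian functional. Call $x\in\mathcal N$ *good* if

$$
|g(x-z)|\le K\|x-z\|\qquad\text{for all }z\in\mathcal N\text{ with }\|x-z\|\le m^{j+2}.
$$

Apply Fact 4d) to the radii $2^lm^{j-1}$ for $1\le l\le\lceil3\log_2m\rceil$. A union bound shows that each point of $\mathcal N$ is good with probability at least $0.9$.

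Choose $\omega$ uniformly in $[0,2m^{j+2}]$, independently of $g$. On the good points, put

$$
h(x):=\operatorname{dist}\big(g(x)/K+\omega,\ 2m^{j+2}\mathbb Z\big)\in[0,m^{j+2}].
$$

This function is 1-Lipschitz. For distances up to $m^{j+2}$ this follows from goodness, and for larger distances from the range of $h$.

Let $\varrho$ be the shortest-path pseudometric on $X$ in which steps of length at most $m^{j-2}$ are free and other steps cost their length. Then

$$
\|x-y\|-nm^{j-2}\le\varrho(x,y)\le\|x-y\|.
$$

On $\mathcal N$, therefore, $\varrho$ is at least half the Euclidean distance. So $h/2$ is 1-Lipschitz for $\varrho$. Extend it by Fact 4a) and truncate to $[0,m^{j+2}]$ to obtain $f_j$; take $f_j:=0$ if no point is good. Property (i) is immediate.

*Proof of (ii).* Let $\ell:=\|x-y\|$. Choose $x',y'\in\mathcal N$ within $m^{j-1}\le\ell/m$ of $x$ and $y$, respectively. Then $\ell/2\le\|x'-y'\|\le2\ell$.

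With probability at least $0.6$ we have $|g(x'-y')|\ge\|x'-y'\|/2$. So, with probability at least $0.4$, this inequality holds and both points are good.

In that case the interval between $g(x')/K+\omega$ and $g(y')/K+\omega$ has length at most $2m^{j+1}$. It meets $m^{j+2}\mathbb Z$ with conditional probability at most $2/m\le0.1$. If it does not, then

$$
|f_j(x)-f_j(y)|\ge\frac{\ell}{8K}-\frac{2\ell}{m}\ge\frac{\ell}{16K}.
$$

*Combining the scales.* Let $f:=\sum_j\varepsilon_jf_j$ with independent uniform signs $\varepsilon_j$. The sum runs over the finitely many $j$ for which $[m^j,m^{j+1})$ contains a distance of $X$.

Consider a pair at distance $\ell\in[m^i,m^{i+1})$. Terms with $j\ge i+3$ contribute nothing to $f(x)-f(y)$, by (i). The at most five terms with $|j-i|\le2$ contribute at most $\ell$ each. The remaining terms contribute at most $\sum_{j\le i-3}m^{j+2}\le\ell$. Thus $f$ is 6-Lipschitz.

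Averaging over the signs with $j\ne i$ and using (ii) gives

$$
\mathbb E|f(x)-f(y)|\ge\mathbb E|f_i(x)-f_i(y)|\ge\frac{0.3\,\ell}{16K}.
$$

Observation 5b), applied to $f/6$, yields $\operatorname{catch}(X)\ge1/(320K)$. ∎

## 5 Concluding Comments

Theorem 6 settles Question 2. Together with Example 1a), it characterizes the finite-dimensional Banach spaces as those in which Lipschitz functions catch jumps on every compact doubling subset.

The two rates in Theorem 7 do not match. In our construction, the additional logarithm comes from the number $B=T^T$ of blocks, which is needed to detect gains at the smallest slope $\sigma_0$. We also do not know whether dimension 2 in Theorem 6 is optimal.

**Question 15.**

a) For a fixed, sufficiently large $\lambda$, what is the order of the infimum of $\operatorname{catch}(X)$ over all $\lambda$-doubling $n$-point sets $X\subseteq\ell_2$?

b) Do Lipschitz functions catch jumps on every subset of $\ell_2$ of Assouad dimension less than 2?

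## References

- **[Ass83]** P. Assouad. Plongements lipschitziens dans $\mathbb R^n$. *Bull. Soc. Math. France* 111, 1983.
- **[BGN15]** Y. Bartal, L.-A. Gottlieb, O. Neiman. On the impossibility of dimension reduction for doubling subsets of $\ell_p$. *SIAM J. Discrete Math.* 29, 2015.
- **[BLM13]** S. Boucheron, G. Lugosi, P. Massart. *Concentration Inequalities*. Oxford University Press, 2013.
- **[Dvo61]** A. Dvoretzky. Some results on convex bodies and Banach spaces. *Proc. Internat. Sympos. Linear Spaces*, Jerusalem, 1961.
- **[FJ09]** J. D. Farmer, W. B. Johnson. Lipschitz $p$-summing operators. *Proc. Amer. Math. Soc.* 137, 2009.
- **[GKL03]** A. Gupta, R. Krauthgamer, J. R. Lee. Bounded geometries, fractals, and low-distortion embeddings. *Proc. 44th FOCS*, 2003.
- **[IN07]** P. Indyk, A. Naor. Nearest-neighbor-preserving embeddings. *ACM Trans. Algorithms* 3, 2007.
- **[Laa02]** T. J. Laakso. Plane with $A_\infty$-weighted metric not bilipschitz embeddable to $\mathbb R^n$. *Bull. London Math. Soc.* 34, 2002.
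- **[LN14]** V. Lafforgue, A. Naor. A doubling subset of $L_p$ for $p>2$ that is inherently infinite dimensional. *Geom. Dedicata* 172, 2014.
- **[LP01]** U. Lang, C. Plaut. Bilipschitz embeddings of metric spaces into space forms. *Geom. Dedicata* 87, 2001.
- **[McS34]** E. J. McShane. Extension of range of functions. *Bull. Amer. Math. Soc.* 40, 1934.
- **[MR01]** J. Matoušek, Y. Rabinovich. On dominated $\ell_1$ metrics. *Israel J. Math.* 123, 2001.
- **[Nas54]** J. Nash. $C^1$ isometric imbeddings. *Ann. of Math.* 60, 1954.
- **[OAI26]** OpenAI. A doubling Hilbert subset with no finite-dimensional bi-Lipschitz embedding. Preprint, github.com/openai/math, September 2026.
- **[ST26]** D. Stolyarov, A. Tyulenev. Catching jumps of metric-valued mappings with Lipschitz functions. arXiv:2603.03869, 2026.
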